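\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dv}{div}

\title{Phase diffusion for interacting oscillators on graphs}
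\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coppini proved that the supercritical stochastic Kuramoto model on a graph close to the complete graph in $\ell_\infty\to\ell_1$ norm stays near the circle of synchronized profiles up to times $\exp(o(n))$. We determine how it moves along this circle. On expanders, and on directed or undirected Erd\H{o}s--R\'enyi graphs whose mean degree diverges arbitrarily slowly, the phase converges to a Brownian motion with the diffusion coefficient of the complete graph. This holds on every time scale between $n$ and $\exp(o(n))$, and the initial condition may depend on the graph. For undirected graphs in equilibrium the $\ell_\infty\to\ell_1$ condition alone is enough. For general initial conditions it is not, as we show by a counterexample, but it becomes sufficient after deleting $o(n)$ vertices.

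\medskip\noindent
\textit{2020 Mathematics Subject Classification:} 60K35, 60F17, 82C31, 05C80.

\noindent
\textit{Keywords and phrases:} Kuramoto model, phase diffusion, random graphs, cut norm, corrector, logarithmic Sobolev inequality.
\end{abstract}

\section{Introduction}
\subsection{Synchronization on graphs and the motion of the phase}
A large population of noisy oscillators with strong attractive coupling synchronizes around a common phase. By rotation invariance, nothing holds this phase in place. On the complete graph with $n$ vertices, Bertini, Giacomin and Poquet \cite{BGP14} proved that it performs a Brownian motion on the time scale $n$. Coppini \cite{Cop} showed that synchronization survives up to times $\exp(o(n))$ on a large class of graphs. He left aside the motion of the phase, and noted that it could depend on the graph.

On a random graph of mean degree $d$, the force on an oscillator differs from the mean field force by about $d^{-1/2}$. The phase has no restoring force, so these errors could add up over a time of order $n$, while $d$ may diverge as slowly as one likes. We prove that they do not add up on any of the families of graphs exhibited in \cite{Cop}. We also show that they can on other graphs satisfying the hypothesis of \cite{Cop}.

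\subsection{The model}
Let $\xi=\xi^{(n)}$ be the adjacency matrix of a possibly directed multigraph on $\{1,\dots,n\}$, with entries in $\{0,\dots,n\}$, and let $p_n\in(0,1]$. Loops play no role and we assume there are none. Set $a_{ij}=\xi_{ij}/(np_n)$ and $J=-K\sin$. The oscillators $\theta_t=(\theta^i_t)\in\T^n$, with $\T=\R/2\pi\mathbb Z$, solve
\begin{equation}\label{eq:k}
\dd\theta^i_t=b_i(\theta_t)\dd t+\dd B^i_t,\qquad b_i(x)=\sum_j a_{ij}J(x_i-x_j).
\end{equation}
The $B^i$ are independent Brownian motions, independent of $\theta_0$. The empirical measure is $\mu^n_t=\frac1n\sum_i\delta_{\theta^i_t}$. For an undirected graph, \eqref{eq:k} is reversible with respect to
\[
\pi_n(\dd x)\propto\exp\Big(K\sum_{i,j}a_{ij}\cos(x_i-x_j)\Big)\dd x .
\]

\subsection{The mean field limit}
Throughout, $K>1$. Let $\mu_t=S_t\mu_0$ solve
\[
\partial_t\mu_t=\tfrac12\partial^2\mu_t-\partial[\mu_t\,(J*\mu_t)] .
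\]
We use the following facts from \cite{BGP10,GPP12,BGP14}. The semiflow $S_t$ is continuous for the weak topology. The minimizers of the free energy $\int\mu\log\mu-K|\int e^{\ii y}\mu(\dd y)|^2$ form the circle $M=\{q_\psi=q(\cdot-\psi):\psi\in\T\}$, where
\[
q(y)=\frac{e^{2Kr\cos y}}{2\pi I_0(2Kr)},\qquad r=\frac{I_1(2Kr)}{I_0(2Kr)}>0,
\]
and $I_0,I_1$ are the modified Bessel functions. The set $M$ is Lyapunov stable. If $\mu_0$ lies outside $U=\{\mu:\int e^{\ii y}\mu(\dd y)=0\}$, then $\mu_t$ converges to a point of $M$. An integration by parts and the strict concavity of $I_1/I_0$ give
\begin{equation}\label{eq:var}
2K\Var_q(\sin)=1,\qquad 2K\Var_q(\cos)<1 .
\end{equation}
The diffusion coefficient found in \cite{BGP14} is $D_K=(1-I_0(2Kr)^{-2})^{-1/2}$.

\subsection{The conditions on the graph}
Let $A=(a_{ij})$ and $\bar A=(a_{ij}-\frac1n)$. The hypothesis of \cite{Cop} is
\begin{equation}\tag{H}\label{H}
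\norm{\bar A}_{\infty\to1}=o(n).
\end{equation}
It holds for Ramanujan graphs and, almost surely, for Erd\H{o}s--R\'enyi graphs when $np_n\to\infty$ \cite[Appendix A]{Cop}. We also consider its spectral version
\begin{equation}\tag{S}\label{S}
\norm{\bar A}_{2\to2}=o(1),\qquad \max_i\sum_j(a_{ij}+a_{ji})=O(1).
\end{equation}
Condition \eqref{S} implies \eqref{H}. It holds for $d_n$-regular graphs with $d_n=np_n$ whose nontrivial eigenvalues are $o(d_n)$, in particular for Ramanujan graphs of diverging degree. It fails for very sparse Erd\H{o}s--R\'enyi graphs, which contain vertices of degree much larger than $(np_n)^2$.

\subsection{Set-up and notations}
Probability measures on $\T$ are compared in the Sobolev norm $\norm{\cdot}_{-1}$, which metrizes weak convergence. For $x\in\T^n$ we write $\sigma_i=e^{\ii x_i}$, also viewed as a vector of $\R^2$, and
\[
m=\frac1n\sum_i\sigma_i,\qquad \Psi=\arg m,\qquad \cO_\delta=\Big\{x:\dist\Big(\frac1n\sum_i\delta_{x_i},M\Big)\le\delta\Big\},
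\]
with $\Psi=0$ if $m=0$. The configuration $x^{i\to y}$ is $x$ with $x_i$ replaced by $y$. The generator of \eqref{eq:k} is $L$, its semigroup is $P_t$, and its law from $x$ is $\bP_x$. Constants $c,C>0$ may change from line to line and never depend on $n$. All estimates are for $n$ large.

\section{Main results}
\subsection{The motion along the synchronized manifold}
Under \eqref{H}, the main theorem of \cite{Cop} states that if $\mu^n_0\to q_\psi$, then $\dist(\mu^n_t,M)\to0$ uniformly up to any time $T_n=\exp(o(n))$. Our main result identifies the position on $M$ over the same time window. Let $W$ be a standard Brownian motion.

\begin{theorem}\label{thm:main}
Suppose that we are in one of the following cases:
\begin{enumerate}
\item[(a)] the graphs satisfy \eqref{S};
\item[(b)] they are directed Erd\H{o}s--R\'enyi graphs of parameter $p_n$, with $np_n\to\infty$;
\item[(c)] they are undirected Erd\H{o}s--R\'enyi graphs of parameter $p_n$, with $np_n\to\infty$.
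\end{enumerate}
Assume that $\mu^n_0\to\mu_0\notin U$ in probability, and let $n\le T_n=\exp(o(n))$. Then there are continuous adapted real processes $\psi^n$, with $\psi^n_0=0$, such that
\begin{equation}\label{eq:main1}
\sup_{t\le T_n}\norm{\mu^n_t-\mu_t(\cdot-\psi^n_t)}_{-1}\longrightarrow0\quad\text{in probability},
\end{equation}
and
\begin{equation}\label{eq:main2}
\Big(\sqrt{n/T_n}\;\psi^n_{\tau T_n}\Big)_{\tau\in[0,1]}\Longrightarrow D_KW\quad\text{in }\mathcal C([0,1]).
\end{equation}
\end{theorem}

In cases (b) and (c) the statement is quenched. There are sets of graphs $\mathcal G_n$, of probability tending to one, such that it holds along every sequence $\xi^{(n)}\in\mathcal G_n$ and for all initial conditions, however they depend on the graph.

Taking $T_n=n$ shows that $\mu^n_t$ follows the unrotated solution $\mu_t$ up to any time $o(n)$, and not up to times of order $n$. So the theorem also extends the finite time result of \cite{Cop} to its exact range of validity on these graphs.

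\subsection{What the $\ell_\infty\to\ell_1$ condition gives}
One would like to have Theorem \ref{thm:main} under \eqref{H} alone. This is true for undirected graphs near equilibrium.

\begin{theorem}\label{thm:eq}
Let the graphs be undirected and satisfy \eqref{H}. Suppose that, after a uniform random global rotation, the law of $\theta_0$ has bounded relative entropy with respect to $\pi_n$. Let $n\le T_n=\exp(o(n))$. Then $\sup_{t\le T_n}\norm{\mu^n_t-q_{\Psi(\theta_t)}}_{-1}\to0$ in probability, and \eqref{eq:main2} holds for the continuous lift $\psi^n_t$ of $\Psi(\theta_t)-\Psi(\theta_0)$.
\end{theorem}

In general it is false, even for undirected graphs.

\begin{theorem}\label{thm:counter}
There are undirected multigraphs satisfying \eqref{H} with $p_n=n^{-1/2}$, and initial conditions with $\mu^n_0\to q_0$ in probability, such that $\inf_{t\le n^{2/3}}\norm{\mu^n_t-q_1}_{-1}\to0$ in probability. In particular, the conclusion of Theorem \ref{thm:main} fails for them.
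\end{theorem}

The obstruction always lies in a vanishing fraction of the graph.

\begin{cor}\label{cor:prune}
From any sequence of graphs satisfying \eqref{H} one can delete $o(n)$ vertices so that the remaining graphs satisfy \eqref{S}, and hence the conclusion of Theorem \ref{thm:main}.
\end{cor}

We do not obtain a necessary and sufficient condition on the graphs. In particular, we do not know whether the degree bound in \eqref{S} can be dropped.

\subsection{Organization of the paper}
Section \ref{s:pre} collects preliminary estimates. Section \ref{s:dir} proves cases (a) and (b) of Theorem \ref{thm:main}. Section \ref{s:rev} proves Theorem \ref{thm:eq} and case (c), and Section \ref{s:counter} proves Theorem \ref{thm:counter}. Appendix \ref{s:graphs} contains the statements about graphs and the proof of Corollary \ref{cor:prune}.

\subsection{A look at the existing literature}
For the complete graph, Theorem \ref{thm:main} is due to \cite{BGP14} when $T_n$ is polynomial. Lu\c{c}on and Poquet \cite{LP} studied the drift of the phase caused by random frequencies. Delarue and Tse \cite{DT} obtained uniform in time estimates for rotation invariant observables, and Banerjee \cite{Ban} obtained sharp metastability thresholds modulo rotations. All these works concern the complete graph.

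On graphs, laws of large numbers, large deviations and fluctuations on bounded time intervals are proved in \cite{CDG,OR,CLP}. Uniform in time limits are known for contractive dynamics \cite{LBP}, and uniform logarithmic Sobolev inequalities above the critical temperature \cite{BBD}. For the synchronized regime the closest result is \cite{Cop}. We know of no earlier limit theorem for the phase of \eqref{eq:k} on these graphs.

\subsection{Outline of the proofs}
For (a) and (b) we use the corrector method: we add to $\Psi$ a function that makes it almost a martingale. The main task is to compute the gradient of this corrector. We do so by decoupling one oscillator at a time, which leads to two scalar renewal equations.

For undirected graphs we use an explicit divergence-free field and the forward-backward decomposition of Lyons and Zheng \cite{LZ}, in the spirit of Kipnis and Varadhan \cite{KV}. Case (c) also requires relaxation to equilibrium modulo rotations. There we use the Gaussian decomposition of Bauerschmidt and Bodineau \cite{BB} (see also \cite{CE}). We combine it with the idea of Liu, Mohanty, Rajaraman and Wu \cite{LMRW} of splitting a sparse random graph into a bulk and a forest around the large balls.

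\section{Preliminary estimates}\label{s:pre}
From now on \eqref{H} is assumed. Since $b_i=-K\Imag(\sigma_i\overline{(A\sigma)_i})$, we mostly use it in the form
\begin{equation}\label{eq:field}
\sup_x\frac1n\sum_i|(A\sigma)_i-m|\to0 .
\end{equation}
It also implies that all but $o(n)$ row and column sums of $A$ are $1+o(1)$, and that $\sum_{i,j}a_{ij}\le2n$.

\subsection{Staying close to $M$}
The next lemma is essentially contained in \cite{Cop}.

\begin{lemma}\label{lem:conf}
\begin{enumerate}
\item For $T,\varepsilon>0$ there is $c>0$ such that, for all $x$,
\[
\bP_x\Big(\sup_{t\le T}\norm{\mu^n_t-S_t\mu^n_0}_{-1}>\varepsilon\Big)\le e^{-cn}.
\]
\item For $\varepsilon>0$ there are $\delta,c>0$ such that, for all $x\in\cO_\delta$ and $t\ge0$,
\[
\bP_x(\theta\text{ leaves }\cO_\varepsilon\text{ before time }t)\le(1+t)e^{-cn}.
\]
\item For undirected graphs and $\varepsilon>0$, there is $c>0$ with $\pi_n(\cO_\varepsilon^c)\le e^{-cn}$.
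\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may use the Wasserstein distance $W_1$. Let $y^i$ start from $x_i$, with drift $J*S_t\mu^n_0$ and noise $B^i$, and let $\nu_t$ be the empirical measure of these independent processes. Then $\bE\nu_t=S_t\mu_0^n$, and $Y=\sup_{t\le T}W_1(\nu_t,S_t\mu^n_0)$ has mean $o(1)$, uniformly in $x$. Changing one path changes $Y$ by at most $\pi/n$, so McDiarmid's inequality gives exponential concentration. By \eqref{eq:field} and Gronwall's lemma, $\frac1n\sum_i|\theta^i_t-y^i_t|\le C_T(Y+o(1))$ for $t\le T$.

(2) Choose $\delta$ so that the closed $\delta$-neighborhood of $M$ avoids $U$ and its orbits stay within $\varepsilon/2$ of $M$. By stability, attraction and compactness, some $S_T$ with $T\ge1$ maps it into the $\delta/2$-neighborhood. Now iterate (1).

(3) By \eqref{eq:field}, $\pi_n$ has density $e^{o(n)}$ with respect to the measure proportional to $e^{Kn|m|^2}\dd x$. The claim follows from Sanov's theorem and Varadhan's lemma.
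\end{proof}

\subsection{The phase}
Let $\chi$ be a smooth cutoff that vanishes on $[0,r/4]$ and equals $1$ on $[r/2,1]$. Define the Stratonovich integral
\[
\vartheta_t=\int_0^t\chi(|m|)\nabla\Psi(\theta_s)\circ\dd\theta_s .
\]
As long as $|m|>r/2$, it is the continuous lift of $\Psi(\theta_t)-\Psi(\theta_0)$. To prove Theorem \ref{thm:main} it suffices to show:
\begin{equation}\label{eq:goal}
\text{if $\delta_n\to0$ and $x^n\in\cO_{\delta_n}$, then $\vartheta$ satisfies \eqref{eq:main2} under $\bP_{x^n}$.}
\end{equation}
Indeed, by Lemma \ref{lem:conf}(1) there is $t_n\to\infty$, with $t_n=o(n)$, such that $\sup_{t\le t_n}\norm{\mu^n_t-\mu_t}_{-1}\to0$ in probability. Put $\psi^n_t=\vartheta_t-\vartheta_{t\wedge t_n}$. Then \eqref{eq:main1} follows from Lemma \ref{lem:conf}(2), and \eqref{eq:main2} from \eqref{eq:goal} and the Markov property at time $t_n$.

Let $\cL=\frac12\partial^2-Kr\sin(y)\,\partial$ be the generator of one oscillator in the field of $q$. Let $\varphi$ be the odd periodic function with
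\[
\varphi'(y)=D_K^2\big(1-e^{-2Kr\cos y}/I_0(2Kr)\big).
\]
Then $\varphi'q-D_K^2q$ is constant, and a direct computation gives
\begin{equation}\label{eq:phi}
\int\varphi'q=1,\qquad\int(\varphi')^2q=D_K^2,\qquad\cL\varphi=-D_K^2Kr\sin .
\end{equation}
Set $\Phi=\Psi+\frac1n\sum_i\varphi(x_i-\Psi)$. We have $\partial_i\Psi=\cos(x_i-\Psi)/(n|m|)$ and
\[
n\partial_i\Phi=\varphi'(x_i-\Psi)+\Big(1-\frac1n\sum_j\varphi'(x_j-\Psi)\Big)n\partial_i\Psi .
\]
If $\delta_n\to0$, the empirical measure is within $o(1)$ of $q_\Psi$ on $\cO_{\delta_n}$. Therefore
\begin{equation}\label{eq:Phi}
\Phi-\Psi\to0,\qquad\max_i|n\partial_i\Phi-\varphi'(x_i-\Psi)|\to0\qquad\text{uniformly on }\cO_{\delta_n}.
\end{equation}

\section{Long time dynamics without reversibility}\label{s:dir}
Put
\[
\Delta_i=1+\sum_j(a_{ij}+a_{ji}+a_{ji}^2),\qquad\gamma_i=e^{C_0\Delta_i},
\]
where $C_0=C_0(K)$ is fixed in Lemma \ref{lem:gain}. In this section we assume that there are weights $w_i\ge1$ such that, uniformly in $z\in\mathbb C^n$,
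\begin{equation}\tag{W}\label{W}
\sum_i(w_i\gamma_i)^2=O(n),\qquad\sum_iw_i\gamma_i|(\bar A^\top z)_i|^2\le o(1)\sum_jw_j|z_j|^2 .
\end{equation}
In case (a) we can take $w_i=1$. For case (b), see Lemma \ref{lem:dirER}. Applying \eqref{W} to the basis vectors and summing gives $\sum_{i,j}a_{ij}^2=o(n)$.

\subsection{The corrector}
Let $\eta=T_n^{-5}$ and define
\[
G=\chi(|m|)L\Psi,\qquad g=\int_0^\infty e^{-\eta t}P_tG\dd t,\qquad u_i=n\big(\partial_ig+\chi(|m|)\partial_i\Psi\big).
\]
The function $g$ is smooth and solves $(\eta-L)g=G$. It is rotation invariant and odd under $x\mapsto-x$, because $G$ is odd and the dynamics has both symmetries. On $\{|m|>r/2\}$,
\begin{equation}\label{eq:harm}
L(\Psi+g)=\eta g,\qquad\frac1n\sum_iu_i=1 .
\end{equation}

\begin{proposition}\label{p:corr}
For every $\delta_n\to0$, uniformly on $\cO_{\delta_n}$,
\[
\frac1n\sum_i\big(u_i-\varphi'(x_i-\Psi)\big)^2\to0\qquad\text{and}\qquad g\to0 .
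\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} in cases {\rm(a)} and {\rm(b)}]
We check \eqref{eq:goal}. By Lemma \ref{lem:conf}(2) there is $\delta_n'\to0$ such that, with probability tending to one, $\theta$ stays in $\cO_{\delta'_n}$ up to time $T_n$. Until it leaves this set, \eqref{eq:harm} gives
\[
\vartheta_t=\frac1n\sum_i\int_0^tu_i(\theta_s)\dd B^i_s+g(\theta_0)-g(\theta_t)+\eta\int_0^tg(\theta_s)\dd s .
\]
By Proposition \ref{p:corr} and \eqref{eq:phi}, the martingale has bracket $(D_K^2+o(1))t/n$ and the other terms are $o(1)$. The martingale central limit theorem concludes the proof.
\end{proof}

To prove the proposition, introduce
\[
N=\frac1n\sum_iw_iu_i^2,\qquad F_i=\sum_ja_{ji}\sigma_ju_j,\qquad\bar F=\frac1n\sum_j\sigma_ju_j .
\]
The quantity $F_i$ measures the influence of oscillator $i$ through its neighbors:
\begin{equation}\label{eq:F}
\sum_ja_{ji}J(x_j-x_i)u_j=-K\Imag(\bar\sigma_iF_i),\qquad\frac1n\sum_iw_i\gamma_i|F_i-\bar F|^2\le o(1)N .
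\end{equation}
The inequality is \eqref{W} with $z_j=\sigma_ju_j$.

We also need crude bounds. Differentiating $\Psi$ as a function of $m$ gives $|G|\le C$ and $|\partial_iG|\le C\Delta_i/n$. Hence $|g|\le C/\eta$. The resolvent at $\lambda$ of Brownian motion on $\T^n$ satisfies $\norm{\,|\nabla R_\lambda h|\,}_\infty\le C\lambda^{-1/2}\norm h_\infty$, with $C$ independent of $n$. Apply this to $g=R_\lambda(G+(\lambda-\eta)g+b\cdot\nabla g)$, with $\lambda$ a large multiple of $n^2$. Since $|b|\le Cn$, we get $|\nabla g|\le Cn/\eta$, and so
\begin{equation}\label{eq:crude}
N\le\eta^{-3}\quad\text{on }\T^n .
\end{equation}

\subsection{Control at an arbitrary vertex}
Let $k(s)=s^{-1/2}(1+s)^{-3}$.

\begin{lemma}\label{lem:gain}
If $C_0=C_0(K)$ is large enough, then for every $i$, everywhere on $\T^n$,
\[
u_i^2\le\gamma_i\Big(1+\int_0^\infty k(s)P_s|F_i|^2\dd s\Big).
\]
\end{lemma}
\begin{proof}
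Write $\Gamma$ for any quantity of the form $e^{C\Delta_i}$ with $C=C(K)$, and $\norm\cdot_p$ for the norm of $L^p(\bP_x)$. Let $f=ng$ and $F=\sum_ja_{ji}\sigma_j\partial_jf$. Then $|u_i-\partial_if|\le C$ and $|F-F_i|\le C\Delta_i$.

Let $\bP^0$, with generator $L^0$, be the law of the system in which $a_{ji}$ is replaced by $0$ for all $j$. Under $\bP^0$ the coordinates other than $i$ are autonomous. Given them, $\theta^i$ is a diffusion on $\T$ whose drift and its derivative are bounded by $K\Delta_i$. We use three facts.

(i) The drifts of $\bP$ and $\bP^0$ differ by a vector of squared norm at most $K^2\Delta_i$. By Girsanov's theorem, on a unit time interval each law has a density with respect to the other, with any fixed moment bounded by $\Gamma$.

(ii) A diffusion on $\T$ with time-dependent drift bounded by $K\Delta_i$ has a density between $1/\Gamma$ and $\Gamma$ at times $t\ge1$, and at all times if it starts from the uniform law. To see this, apply the parabolic Harnack inequality \cite{AS} at the spatial scale $1/(C\Delta_i)$, along a chain of $O(\Delta_i)$ points.

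(iii) For $s\le1$, Bismut's formula for the conditional diffusion gives $\partial_i\bE^0_xh(\theta_s)=\bE^0_x[V_sh(\theta_s)]$, where $V_s=s^{-1}\int_0^s(\partial\theta^i_t/\partial x_i)\dd B^i_t$. The weight $V_s$ is centered given the other coordinates, and any fixed $L^p(\bP^0)$ norm of it is at most $\Gamma s^{-1/2}$.

Since $(\eta-L^0)f=nG-K\Imag(\bar\sigma_iF)$, Duhamel's formula on $[0,1]$, together with (i), (iii) and $n|\partial_iG|\le C\Delta_i$, yields
\begin{equation}\label{eq:short}
|\partial_if(x)|\le|\bE^0_x[V_1f(\theta_1)]|+\Gamma\int_0^1s^{-1/2}\big(1+\norm{F(\theta_s)}_2\big)\dd s .
\end{equation}

To bound the first term, add an auxiliary oscillator $(y_s)_{s\ge1}$ that influences nobody. It starts from an independent uniform point and solves $\dd y_s=b_i(\theta'_s)\dd s+\dd B'_s$, where $\theta'_s=\theta_s^{i\to y_s}$ and $B'$ is an independent Brownian motion. By (i) and (iii),
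\[
\bE^0_x[V_1f(\theta_1)]=\bE_x[V'(f(\theta_1)-f(\theta'_1))],
\]
with $V'$ measurable at time $1$ and $\norm{V'}_6\le\Gamma$.

Let $\tau\ge1$ be the first time that $y$ meets $\theta^i$. Their difference has bracket $2\dd s$ and drift at most $2K\Delta_i$. It\^o's formula for $z\mapsto e^{(2K\Delta_i+1)z}$ on $(0,2\pi)$ shows that the conditional expected remaining time until $\tau$ is always at most $\Gamma$. Hence $\bP(\tau>s)\le Ce^{-s/\Gamma}$.

The process $\theta'$ follows \eqref{eq:k}, except that the other oscillators feel $\theta^i$ in place of $y$. So the drift of $e^{-\eta(s-1)}(f(\theta_s)-f(\theta'_s))$ is at most $C\Delta_i+2K|F(\theta'_s)|$ in absolute value, and this process vanishes at $\tau$. H\"older's inequality gives
\[
|\bE^0_x[V_1f(\theta_1)]|\le\Gamma\int_1^\infty\bP(\tau>s)^{1/6}\big(1+\norm{F(\theta'_s)}_{3/2}\big)\dd s .
\]

We claim that $\norm{F(\theta'_s)}_{3/2}\le\Gamma\norm{F(\theta_s)}_2$ for $s\ge1$. By (ii), applied given the path $\theta$, we may replace $y_s$ by an independent uniform point $y$ at a cost $\Gamma$. From any starting point, (i), (ii) and (i) again give
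\[
\norm{F(\theta_1^{i\to y})}_{L^{3/2}(\bP)}\le\Gamma\norm{F(\theta_1^{i\to y})}_{L^{7/4}(\bP^0)}\le\Gamma\norm{F(\theta_1)}_{L^{7/4}(\bP^0)}\le\Gamma\norm{F(\theta_1)}_{L^2(\bP)} .
\]
The claim follows from the Markov property at time $s-1$ and Jensen's inequality.

Returning to \eqref{eq:short}, we obtain $|\partial_if(x)|\le\Gamma\int_0^\infty k(s)(1+\norm{F(\theta_s)}_2)\dd s$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

With \eqref{eq:F} and \eqref{W}, the lemma shows that for every set $I$ of vertices
\begin{equation}\label{eq:set}
\frac1n\sum_{i\in I}w_iu_i^2\le C\sqrt{\frac{|I|}n}\Big(1+\int_0^\infty k(s)P_s|\bar F|^2\dd s\Big)+o(1)\int_0^\infty k(s)P_sN\dd s .
\end{equation}

\subsection{Control at a typical vertex}
Let $e_1=\sin$, $e_2=-\cos$ and $Z_a=\frac1n\sum_je_a'(x_j-\Psi)u_j$ for $a=1,2$. Then
\begin{equation}\label{eq:Z}
Z_1^2+Z_2^2=|\bar F|^2\le N,\qquad-\Imag(\bar\sigma_i\bar F)=\sum_aZ_a\,e_a(x_i-\Psi).
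\end{equation}
The operator $\cL$ is self-adjoint in $L^2(q)$, with a spectral gap $\lambda_0>0$. Denote its semigroup by $Q_s$ and its kernel by $Q_s(y,y')$. For $s\ge1$ we have $Q_s(y,y')\ge c$ and $|\partial_yQ_s(y,y')|\le Ce^{-cs}$. Moreover $\norm{(Q_se_a)'}_{\mathcal C^1}\le Ce^{-cs}$ for all $s\ge0$. Define
\[
\rho_i^T=u_i-K\sum_a\int_0^T(Q_se_a)'(x_i-\Psi)\,P_sZ_a\dd s .
\]

\begin{lemma}\label{lem:typ}
Fix $T\ge1$ and $\delta_n\to0$. Uniformly on $\cO_{\delta_n}$, and with $c,C$ independent of $T$,
\[
\frac1n\sum_i(\rho_i^T)^2\le\big(Ce^{-cT}+o(1)\big)(1+P_TN)+o(1)\int_0^\infty k(s)P_sN\dd s .
\]
\end{lemma}
\begin{proof}
By rotation, assume $\Psi(x)=0$. Let $\beta_i=b_i+Kr\sin x_i$. By Lemma \ref{lem:conf}(1) and \eqref{eq:field}, we have $\frac1n\sum_i\bE_x\int_0^T|\beta_i(\theta_s)|\dd s\to0$. So there is a set $I=I(x)$ of $n-o(n)$ vertices on which, uniformly,
\[
\Delta_i\le4,\qquad\sum_ja_{ji}^2\to0,\qquad\bE_x\int_0^T|\beta_i(\theta_s)|\dd s\to0 .
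\]
The vertices outside $I$ are handled by \eqref{eq:set} and \eqref{eq:Z}.

For $i\in I$, let $\bP^i$, with generator $L^i$, be the law of the system in which all $a_{ji}$ are set to $0$ and $b_i$ is replaced by $-Kr\sin x_i$. Under $\bP^i$, the oscillator $\theta^i$ is an $\cL$-diffusion independent of the others. By Girsanov's theorem, the density $\mathcal D_i$ of $\bP^i_x$ with respect to $\bP_x$ on $[0,T]$ tends to $1$ in every $L^p$, $p<\infty$.

Let $\tilde\Psi$ be a fixed smooth real function of $m$ that equals $\arg m$ on $\mathcal U=\{|m-r|<r/4\}$, and put $f=n(g+\tilde\Psi)$. Then $\partial_jf-u_j$ is bounded and vanishes on $\mathcal U$. By \eqref{eq:F} and \eqref{eq:Z},
\begin{equation}\label{eq:source}
(\eta-L^i)f=K\sum_aZ_ae_a(x_i-\Psi)-K\Imag\big(\bar\sigma_i(F_i-\bar F)\big)+\beta_iu_i+O\big(n\eta+n\mathbf 1_{\mathcal U^c}\big).
\end{equation}
Let $V_s(y,y')=\partial_y\log Q_s(y,y')$ and $\mathcal V_{i,s}=\mathcal D_iV_s(x_i,\theta^i_s)$. By Bismut's formula and H\"older's inequality, $\norm{\mathcal V_{i,s}}_4\le C_Ts^{-1/2}$. Differentiating Duhamel's formula gives
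\[
u_i(x)=e^{-\eta T}\partial_i\bE^i_xf(\theta_T)+\int_0^Te^{-\eta s}\,\bE_x\big[\mathcal V_{i,s}\,(\eta-L^i)f(\theta_s)\big]\dd s .
\]
We examine the terms one by one.

\emph{The terminal term.} Since $\int\partial_yQ_T(x_i,y')\dd y'=0$, the bounds on $Q_T$ give
\[
|\partial_i\bE^i_xf(\theta_T)|\le Ce^{-cT}\bE^i_x|\partial_if(\theta_T)|\le Ce^{-cT}\big(1+\norm{u_i(\theta_T)}_2\big).
\]

\emph{The last three terms of \eqref{eq:source}.} The last one contributes $o(1)$, because $\theta$ leaves $\mathcal U$ before time $T$ with exponentially small probability. The term $\beta_iu_i$ contributes at most $C_T\int_0^Ts^{-1/2}\norm{\beta_i(\theta_s)}_4\norm{u_i(\theta_s)}_2\dd s$. Here $\beta_i(\theta_s)$ is bounded and tends to $0$ in measure, so the square of this contribution is $o(1)\int_0^Ts^{-1/2}P_su_i^2\dd s$. The term $F_i-\bar F$ is controlled by \eqref{eq:F}. After averaging over $i$, the squares of these contributions are therefore $o(1)(1+\int k(s)P_sN\dd s)$.

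\emph{The main term.} Let $y^i$ be the $\cL$-diffusion started at $x_i$ and driven by $B^i$, and set $Y_{i,s}=V_s(x_i,y^i_s)e_a(y^i_s)$. By Gronwall's lemma $\theta^i_s-y^i_s\to0$ in probability, and also $\Psi(\theta_s)\to0$ in probability. Hence
\[
\norm{e^{-\eta s}\mathcal V_{i,s}\,e_a(\theta^i_s-\Psi(\theta_s))-Y_{i,s}}_2
\]
tends to $0$ for each $s>0$, and is at most $C_Ts^{-1/2}$. By dominated convergence we may replace the first variable by $Y_{i,s}$, with an error of the same form as above.

The variables $Y_{i,s}$ are independent, with means $(Q_se_a)'(x_i)$ and variances at most $C_T/s$. By Bessel's inequality,
\[
\frac1n\sum_i\Cov\big(Y_{i,s},Z_a(\theta_s)\big)^2\le\frac{C_T}{ns}P_sN(x).
\]
So we may also replace $\bE_x[Y_{i,s}Z_a(\theta_s)]$ by $(Q_se_a)'(x_i)P_sZ_a(x)$. The mean square error is at most $\frac{C_T}n\int_0^Ts^{-1/2}P_sN\dd s$.
\end{proof}

\subsection{Proof of Proposition \ref{p:corr}}
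It suffices to consider an arbitrary sequence $x^n\in\cO_{\delta_n}$. Define the norm
\[
\norm h_*^2=\sup_{t\ge0}\frac{\bE_{x^n}h(\theta_t)^2}{1+\eta t}.
\]
Then $|h(x^n)|\le\norm h_*$ and $\norm{\sqrt{P_sh^2}}_*\le\sqrt{1+\eta s}\,\norm h_*$. Since $\eta=e^{-o(n)}$, Lemma \ref{lem:conf}(2) provides $\delta_n'\to0$ such that $\bP_{x^n}(\theta_t\notin\cO_{\delta'_n})\le(1+t)\eta^5$ for all $t$. Hence a function of size $O(\eta^{-3/2})$ supported outside $\cO_{\delta_n'}$ has norm $o(1)$. By \eqref{eq:crude}, we may ignore this region in what follows.

Put $\cN=1+\norm{\sqrt N}_*$. Taking for $I$ the set of all vertices in \eqref{eq:set} gives
\begin{equation}\label{eq:N}
\cN\le C(1+\norm{Z_1}_*+\norm{Z_2}_*).
\end{equation}
In Lemma \ref{lem:typ}, let $n\to\infty$ and then $T\to\infty$. Since $(Q_se_a)'$ decays exponentially, we obtain
\begin{equation}\label{eq:rho}
\Big\lVert\Big(\frac1n\sum_i(\rho^\infty_i)^2\Big)^{1/2}\Big\rVert_*=o(\cN).
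\end{equation}

\emph{The renewal equations.} Let $c_a(s)=2K\Cov_q(e_a,Q_se_a)$. The spectral theorem and \eqref{eq:var} give
\[
c_a>0,\qquad-c_a'\ge\lambda_0c_a,\qquad c_1(0)=1,\qquad c_2(0)<1,
\]
and $c_a$, $c_a'$ decay exponentially. Integrating by parts,
\[
K\int e_a'(Q_se_a)'q=-c_a'(s),\qquad K\int(Q_se_1)'q=Kr\,c_1(s).
\]
By parity, $\int e_a'(Q_se_b)'q=0$ for $a\ne b$, and $\int(Q_se_2)'q=0$.

Multiply the definition of $\rho^\infty_i$ by $e_a'(x_i-\Psi)$, or by $1$, and average over $i$. Replace the empirical measure by $q_\Psi$, and use \eqref{eq:harm} and \eqref{eq:rho}. Up to errors of norm $o(\cN)$, this gives
\begin{equation}\label{eq:ren}
Z_a=\int_0^\infty(-c_a'(s))P_sZ_a\dd s\quad(a=1,2),\qquad1=Kr\int_0^\infty c_1(s)P_sZ_1\dd s .
\end{equation}
The kernel $-c_2'$ is nonnegative and has mass less than $1$. Hence $\norm{Z_2}_*=o(\cN)$.

The kernel $-c_1'$ has mass exactly $1$, which reflects the neutral direction along $M$. The last equation in \eqref{eq:ren} removes this degeneracy. Let $z=D_K^2r$. By \eqref{eq:phi}, $\varphi=Kz\int_0^\infty Q_se_1\dd s$, and $\int\varphi'q=1$ becomes $Krz\int_0^\infty c_1=1$. So the constant $z$ solves both equations for $Z_1$. Subtracting a multiple of the second from the first, we find, up to an error of norm $o(\cN)$,
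\[
Z_1-z=\int_0^\infty\big(-c_1'(s)-\lambda_0c_1(s)\big)P_s(Z_1-z)\dd s .
\]
This kernel is nonnegative and has mass less than $1$. Hence $\norm{Z_1-z}_*=o(\cN)$.

Now \eqref{eq:N} shows that $\cN=O(1)$. Substituting $Z_1=z+o(1)$ and $Z_2=o(1)$ into \eqref{eq:rho}, and evaluating at $x^n$, proves the first claim of the proposition.

\emph{The size of $g$.} By rotation, assume $\Psi(x^n)=0$. We join $x^n$ to $-x^n$ by a path of Euclidean length $O(\sqrt n)$ along which the empirical measure stays within $o(1)$ of $q$.

Let $h:\R/\mathbb Z\to\T$ be a diffeomorphism sending the uniform law to $q$, and write $x^n_i=h(\zeta_i)$. Let $\zeta_i'$ be independent and uniform, and choose $v_i\in[0,1)$ with $\zeta_i+v_i=\zeta_i'$. The empirical measure of the pairs $(\zeta_i,v_i)$ converges in probability to the uniform product measure. So the path $(h(\zeta_i+tv_i))_i$, $t\in[0,1]$, has the required properties with probability tending to one. The same construction joins $-x^n$ to the same endpoint $(h(\zeta_i'))_i$.

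Along the resulting path, $|\nabla(\Psi+g-\Phi)|=o(n^{-1/2})$, by the first claim and \eqref{eq:Phi}. Also $\Phi-\Psi=o(1)$ at both ends. Since $g$ is odd, $2g(x^n)=g(x^n)-g(-x^n)\to0$.\qed

\section{Long time dynamics on undirected graphs}\label{s:rev}
\subsection{Proof of Theorem \ref{thm:eq}}
Let $R$ be a smooth vector field on $\T^n$, and let $\theta$ be stationary. The reversed process $\hat\theta_s=\theta_{T-s}$ solves \eqref{eq:k} with some Brownian motion $\hat B$. Writing It\^o's formula in both directions of time gives the decomposition of \cite{LZ}:
\[
\int_0^tR\circ\dd\theta=\frac12\int_0^tR(\theta_s)\cdot\dd B_s-\frac12\int_{T-t}^TR(\hat\theta_s)\cdot\dd\hat B_s .
\]
The exponential martingale inequality then yields, for $y,\varepsilon>0$,
\begin{equation}\label{eq:LZ}
\bP_{\pi_n}\Big(\sup_{t\le T}\Big|\int_0^tR\circ\dd\theta\Big|>y,\ \sup_{t\le T}|R(\theta_t)|^2\le\varepsilon\Big)\le4e^{-y^2/(8\varepsilon T)} .
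\end{equation}

Let $h_i=2K(A\sigma)_i$, and let $\chi_1$ be smooth, compactly supported and equal to $1$ on $[0,4K]$. Define
\[
v_i=1-I_0(2Kr)^{-1}\chi_1(|h_i|)\,e^{-h_i\cdot\sigma_i}.
\]
The density of $\pi_n$ is rotation invariant. Its product with $\chi_1(|h_i|)e^{-h_i\cdot\sigma_i}$ does not depend on $x_i$. Therefore $\dv(\pi_nv)=0$, that is, $\dv v+2b\cdot v=0$. It follows that $\int v\circ\dd\theta=\int v\cdot(\dd\theta-b\dd t)$.

Put $R=\chi(|m|)\nabla\Phi-D_K^2v/n$. As long as $|m|>r/2$,
\begin{equation}\label{eq:dec}
\Phi(\theta_t)-\Phi(\theta_0)=\frac{D_K^2}n\int_0^tv\cdot(\dd\theta_s-b\dd s)+\int_0^tR\circ\dd\theta .
\end{equation}
The field $v_i$ is a bounded Lipschitz function of $(x_i,h_i)$, and $D_K^2v_i=\varphi'(x_i-\Psi)$ when $h_i=2Kre^{\ii\Psi}$. By \eqref{eq:field} and \eqref{eq:Phi}, for any $\delta_n\to0$,
\begin{equation}\label{eq:R}
\frac1n\sum_i\big(D_K^2v_i-\varphi'(x_i-\Psi)\big)^2\to0,\qquad n|R|^2\to0\qquad\text{uniformly on }\cO_{\delta_n}.
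\end{equation}

By Lemma \ref{lem:conf}, the stationary process stays in some $\cO_{\delta_n}$, $\delta_n\to0$, up to time $T_n$ with probability tending to one. By \eqref{eq:LZ} and \eqref{eq:R}, the last term of \eqref{eq:dec} is then $o(\sqrt{T_n/n})$ in probability, uniformly in $t\le T_n$. Both statements concern rotation invariant events. They extend to the initial laws of the theorem by the entropy inequality
\begin{equation}\label{eq:ent}
\bP'(E)\le\frac{H(\bP'|\bP)+\log2}{\log(1/\bP(E))}.
\end{equation}
The first term on the right of \eqref{eq:dec} is a martingale with bracket $(D_K^2+o(1))t/n$. Since $\Phi-\Psi=o(1)$, the theorem follows.\qed

\subsection{A defective logarithmic Sobolev inequality}
We turn to case (c), and write $d=np_n$. Lemma \ref{lem:undER} provides a set $\Sigma$ of $o(n)$ vertices such that the edges meeting $\Sigma$ form a forest $\cF$. Let $d_j$ be the degree of $j$ in $\cF$. Let $w_i$ be the maximum of $\exp(4K\sum_{j\in\gamma}d_j/d)$ over the paths $\gamma$ of $\cF$ starting at $i$. The lemma also gives:
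\begin{enumerate}
\item[(G1)] $\sum_{i:\,d_i>0}w_i^4=o(n)$;
\item[(G2)] the restriction $\bar A^\circ$ of $\bar A$ to $\Sigma^c\times\Sigma^c$ satisfies $\norm{\bar A^\circ}_{2\to2}=o(1)$;
\item[(G3)] for every vertex $z$ and $\ell\ge0$, at most $d^{3\ell/2}$ vertices of $\Sigma^c$ are at $\cF$-distance $\ell$ from $z$.
\end{enumerate}
Write $I_\nu(f)=\int|\nabla f|^2f^{-1}\dd\nu$. We use the standard properties of logarithmic Sobolev inequalities as presented in \cite{BGL}.

\begin{proposition}\label{p:LSI}
There are $C,\delta>0$ with the following property. Let $f$ be a smooth, positive, rotation invariant probability density with respect to $\pi_n$, such that $\int_{\cO_\delta^c}f\dd\pi_n\le n^{-10}$. Then
\[
\Ent_{\pi_n}f\le C\lambda\,I_{\pi_n}(f)+Cn\lambda^{-3}\qquad\text{for all }1\le\lambda\le n .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one spin.} The measures $\nu\propto e^{h\cos y}\dd y$, $h\ge0$, satisfy $\Ent_\nu f\le CI_\nu(f)$ uniformly in $h$ (compare \cite{BB}). We recall a proof. Since $|\cos y-\cos y'|\ge c(y-y')^2$ on $[0,\pi]$, Muckenhoupt's criterion on each half circle bounds the Poincar\'e constant by $C/(1+h)$. The logarithmic Sobolev inequality for Lebesgue measure, applied to the density of $f\nu$, gives after one integration by parts $\Ent_\nu f\le CI_\nu(f)+C(1+h)\nu(f)$. Rothaus' lemma combines the two.

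\emph{Step 2: the forest.} Let $U_\cF=\frac{2K}d\sum_{\{i,j\}\in\cF}\sigma_i\cdot\sigma_j$. Call \emph{forest measure} any probability $\nu\propto\exp(U_\cF+\sum_ih_i\cdot\sigma_i)\dd x$, with arbitrary fields $h_i\in\R^2$. It is a product over the trees of $\cF$.

Root a tree $\mathcal T$ at $i$. Deleting the edges at the root changes the log-density by a function of oscillation at most $4Kd_i/d$. By the Holley--Stroock lemma, tensorization and induction, $\Ent f\le Cw_iI(f)$ on $\mathcal T$.

There is a second bound. Let $\nu_0$ be the product measure on $\mathcal T$ with the same fields, and $U_{\mathcal T}$ the part of $U_\cF$ in $\mathcal T$. If $\nu(f)=1$, then Step 1 gives
\[
\Ent_\nu f\le H(f\nu|\nu_0)+\operatorname{osc}U_{\mathcal T}\le CI_\nu(f)+C\sup|\nabla U_{\mathcal T}|^2+\operatorname{osc}U_{\mathcal T}\le CI_\nu(f)+C\sum_{j\in\mathcal T}w_j .
\]
Use the first bound on the trees that contain a vertex with $w_i\le\lambda$, and the second on the others. By tensorization and (G1), every forest measure satisfies
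\begin{equation}\label{eq:forest}
\Ent_\nu f\le C\lambda I_\nu(f)+Cn\lambda^{-3}\nu(f).
\end{equation}

Next we bound the covariance of $\sigma^\circ=(\sigma_i)_{i\notin\Sigma}$ under $\nu$. Along a path of $\cF$ the spins form a Markov chain, and any two rows of a transition kernel have ratio at least $e^{-8K/d}$. So spins at distance $\ell$ have covariance at most $C(8K/d)^\ell$.

Consider the $0$--$1$ matrix of pairs in $\Sigma^c$ at $\cF$-distance $\ell$. Root each tree, and sort the pairs by the distance $j$ from the first vertex to their last common ancestor. For each $j$, the matrix is dominated by a direct sum of all-ones blocks, one for each ancestor. By (G3), these blocks have size at most $d^{3j/2}\times d^{3(\ell-j)/2}$. Hence the matrix has norm at most $(\ell+1)d^{3\ell/4}$. Summing over $\ell\ge1$, we obtain, uniformly over forest measures,
\begin{equation}\label{eq:cov}
\norm{\Cov_\nu(\sigma^\circ)-\text{its diagonal blocks}}=o(1),\qquad\norm{\Cov_\nu(\sigma^\circ)}\le2 .
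\end{equation}

\emph{Step 3: the bulk edges.} We shall twice use the following consequence of the entropy inequality. If a random vector $X$ has covariance at most $s\,\mathrm{Id}$ under every exponential tilt of $\nu$ by $X$, then $X$ is sub-Gaussian and
\begin{equation}\label{eq:tilt}
|\Cov_\nu(f,X)|^2\le2s\,\nu(f)\Ent_\nu f .
\end{equation}

Let $Y=\sum_{i\notin\Sigma}\sigma_i$ and $\mathsf M=2K(\bar A^\circ+\norm{\bar A^\circ}\,\mathrm{Id})$. This matrix is positive semidefinite and has norm $o(1)$ by (G2). Since $|\sigma_i|=1$,
\[
\pi_n\propto\exp\Big(U_\cF+\tfrac12\sigma^\circ\cdot\mathsf M\sigma^\circ+\frac Kn|Y|^2\Big)\dd x .
\]
For $h\in\R^2$, let $\pi^h$ be the measure obtained by replacing $\frac Kn|Y|^2$ with $h\cdot Y$, and let $\mathcal Z(h)$ be its normalizing constant.

Gaussian integration gives $\pi^h=\int\nu_\zeta\,\kappa_h(\dd\zeta)$. Here $\nu_\zeta$ is the forest measure with fields $\mathsf M^{1/2}\zeta+h$ on $\Sigma^c$. The Hessian of minus the log-density of $\kappa_h$ is $\mathrm{Id}-\mathsf M^{1/2}\Cov_{\nu_\zeta}(\sigma^\circ)\mathsf M^{1/2}$, which is at least $\frac12\mathrm{Id}$ by \eqref{eq:cov}. By the Bakry--\'Emery criterion and \eqref{eq:tilt},
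\begin{equation}\label{eq:bulk}
\Ent_{\pi^h}f=\int\Ent_{\nu_\zeta}f\dd\kappa_h+\Ent_{\kappa_h}\big(\nu_\zeta(f)\big)\le2\int\Ent_{\nu_\zeta}f\dd\kappa_h .
\end{equation}
Thus $\pi^h$ satisfies \eqref{eq:forest} for every $h$.

Let $e\in\R^2$ be a unit vector. The Poincar\'e inequality for $\kappa_h$ shows that $\nu_\zeta(e\cdot Y)$ has variance $o(n)$. Together with \eqref{eq:cov}, this gives for any $s\in\R$
\begin{equation}\label{eq:varY}
\Var_{\pi^h}(e\cdot Y)\le\sum_{i\notin\Sigma}\pi^h\big((e\cdot\sigma_i-s)^2\big)+o(n).
\end{equation}
In particular, this variance is at most $2n$ for all $h$.

For bounded $h$, by (G1) and (G2), $\pi^h$ has density $e^{o(n)}$ with respect to the product measure with field $h$ at every site. Empirical averages therefore have the same limits under both measures. By \eqref{eq:var} and \eqref{eq:varY}, there is an interval $\mathcal I$ around $2Kr$ such that
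\begin{equation}\label{eq:convex}
\Var_{\pi^h}\Big(\frac h{|h|}\cdot Y\Big)\le n\Big(\frac1{2K}-c\Big)\qquad\text{for }|h|\in\mathcal I .
\end{equation}

\emph{Step 4: the mean field.} A second Gaussian integration gives $\pi_n=\int\pi^h\kappa(\dd h)$, where $\kappa\propto e^{-n|h|^2/4K}\mathcal Z(h)\dd h$. Given the spins, $h$ is Gaussian with mean $2KY/n$ and covariance $(2K/n)\mathrm{Id}$. Let $F(h)=\pi^h(f)$. Both $\kappa$ and $F$ are radial, and
\[
\Ent_{\pi_n}f=\mathcal E+\int F\log F\dd\kappa,\qquad\text{where }\mathcal E=\int\Ent_{\pi^h}f\dd\kappa .
\]
Step 3 gives $\mathcal E\le C\lambda I_{\pi_n}(f)+Cn\lambda^{-3}$, and \eqref{eq:tilt} gives $I_\kappa(F)\le4n\mathcal E$.

By \eqref{eq:convex}, minus the log-density of $|h|$ under $\kappa$ has second derivative at least $cn$ on $\mathcal I$. Let $\chi_2(|h|)\in[0,1]$ be a smooth cutoff supported in $\mathcal I$ and equal to $1$ near $2Kr$. If $\delta$ is small, both $\kappa$ and $F\kappa$ give mass at most $2n^{-10}$ to $\{\chi_2\ne1\}$. The Bakry--\'Emery criterion on $\mathcal I$ yields
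\[
\int\chi_2^2F\log(\chi_2^2F)\dd\kappa\le\frac CnI_\kappa(\chi_2^2F)-\log\kappa(|h|\in\mathcal I)\le C\mathcal E+Cn^{-10}.
\]
Both $\kappa$ and $F\kappa$ are mixtures of the Gaussians above, whose means are bounded. So $\log F\le Cn(1+|h|^2)$. By Cauchy--Schwarz, $\int F\log F\dd\kappa$ exceeds the left side of the last display by at most $Cn^{-4}$. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in case (c)}
We check \eqref{eq:goal}. Rotating $x^n$ by a uniform random angle does not change the law of $\vartheta$. After this rotation, let $f_t$ be the density of $\theta_t$ with respect to $\pi_n$, and put $H_t=\Ent_{\pi_n}f_t$. By (G1) and (G2), $|b|^2\le Cn$. Comparison with Brownian motion through Girsanov's theorem then gives $H_1\le Cn$.

By Lemma \ref{lem:conf}(2), Proposition \ref{p:LSI} applies to $f_t$ for $1\le t\le n$. We have $H_t'=-\frac12I_{\pi_n}(f_t)$. Choosing for $\lambda$ a small multiple of $t$, we get for $t$ larger than a constant
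\[
H_t'\le-\frac4tH_t+Cnt^{-4}.
\]
Integrating, $H_t\le Cnt^{-3}$ for $1\le t\le n$. In particular $H_{\sqrt n}\to0$, so Theorem \ref{thm:eq} applies from time $\sqrt n$ on.

It remains to show that $\sup_{t\le\sqrt n}|\vartheta_t|\to0$ in probability. By Lemma \ref{lem:conf}(1), $\sup_{t\le t_n}|\vartheta_t|\to0$ for some $t_n\to\infty$. Apply \eqref{eq:LZ} to the field $\chi(|m|)\nabla\Psi$, whose squared norm is at most $C/n$. It shows that $\exp(c\frac nt\sup_{s\le t}\vartheta_s^2)$ has bounded expectation under $\bP_{\pi_n}$. By the variational formula for entropy,
\[
\bE\sup_{t\le s\le2t}|\vartheta_s-\vartheta_t|^2\le C\frac tn(1+H_t)\le C\Big(\frac tn+\frac1{t^2}\Big).
\]
Summing the square roots over $t=2^jt_n\le\sqrt n$ gives $O(n^{-1/4}+t_n^{-1})$, which tends to zero.\qed

\section{A graph that moves the phase}\label{s:counter}
We prove Theorem \ref{thm:counter}. The graph consists of a large population and a small one, joined by a twisted chain. As the chain unwinds, the small population turns many times and the large one recoils.

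\subsection{The construction}
Fix $\alpha\in(0,\frac12)$ and a large integer $\ell=\ell(\alpha)$. In this section constants may depend on $\alpha$, except in bounds of the form $O(\alpha)$. Let $d=np_n=\sqrt n$.

Take chain vertices $0,\dots,\ell$, and split the other vertices into $V_1$ and $V_2$, of sizes $n_1\sim(1-\alpha)n$ and $n_2\sim\alpha n$. On each $V_k$ put an undirected graph that satisfies \eqref{H} with dilution $d/n_k$, for instance a typical Erd\H{o}s--R\'enyi graph. Join consecutive chain vertices by $n$ parallel edges. Join $0$ to each vertex of $V_1$, and $\ell$ to each vertex of $V_2$, by one edge. The edges meeting the chain have total weight $O(n/d)$ in $A$. Hence $\norm{\bar A}_{\infty\to1}\le(O(\alpha)+o(1))n$.

Let $m_k$ be the order parameter of $V_k$ and $\Psi_k$ its lifted phase. The lifted chain angles $z=(z_0,\dots,z_\ell)$ have drift $-(Kn/d)\nabla\mathcal W(z)$, where
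\[
\mathcal W(z)=-\frac{n_1}n|m_1|\cos(z_0-\Psi_1)-\sum_{i=1}^\ell\cos(z_i-z_{i-1})-\frac{n_2}n|m_2|\cos(\Psi_2-z_\ell).
\]
Suppose that $|m_k|\ge r/2$ and that the twist $\Psi_2-\Psi_1$ lies in $[1/\alpha,3/\alpha]$. For $\ell$ large, the equation
\[
\Psi_2-\Psi_1=\ell\arcsin\jmath+\sum_{k=1,2}\arcsin\frac{\jmath\,n}{n_k|m_k|}
\]
has a unique solution $\jmath\in[c,3/(\alpha\ell)]$, and all the arcsines lie in $(0,\pi/4)$. They are the successive angle increments of a critical point $z^*$ of $\mathcal W$. This point depends smoothly on $(|m_k|,\Psi_k)_{k=1,2}$, and the Hessian of $\mathcal W$ there is uniformly positive definite.

Start each $V_k$ from the Gibbs measure of its own graph, rotated so that $\Psi_1=0$ and $\Psi_2=2/\alpha$. Start the chain at $z^*$. Let $\Lambda$ be a large constant. Let $\tau$ be the first time that the twist reaches $1/\alpha$ or $3/\alpha$, or that some $|m_k|$ reaches $r/2$, or $\Lambda d$ if this is smaller.

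\subsection{The motion of the two phases}
Up to $\tau$, the process $z^*$ has bounded drift and diffusion coefficients. Put $y=z-z^*$ and $\lambda=c'n/d$, with $c'$ small. While $|y|$ is below a small constant $\varepsilon$, the drift of $|y|^2$ is at most $C-c(n/d)|y|^2$. So the drift of $e^{\lambda|y|^2}$ is at most $C\lambda$. The probability that $|y|$ reaches $\varepsilon$ before $\tau$ is therefore at most $Cne^{-\lambda\varepsilon^2}+o(1)$. Thus $\sup_{t\le\tau}|z-z^*|\to0$ in probability.

Compare the process with a reference process in which the chain exerts no force on $V_1\cup V_2$. This force is at most $K/d$ on each oscillator, so the relative entropy on $[0,\Lambda d]$ is $O(n/d)$. Under the reference law, each $V_k$ is stationary up to a rotation. By Lemma \ref{lem:conf} and \eqref{eq:ent}, both populations stay within $o(1)$ of $M$ under the true law as well.

Now apply \eqref{eq:dec} to the population $V_k$. For any $\varepsilon>0$, by \eqref{eq:R}, we have $|R|^2\le\varepsilon/n$ throughout $[0,\Lambda d]$ with probability tending to one. By \eqref{eq:LZ} and \eqref{eq:ent}, the probability that $\sup_{t\le\Lambda d}|\int_0^tR\circ\dd\theta|$ exceeds $s>0$ is at most $C\varepsilon/s^2+o(1)$. So this term is negligible. The Brownian part of \eqref{eq:dec} is $O(\sqrt{d/n})$.

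Only the force of the chain remains. For $V_1$, by \eqref{eq:R} and because $\varphi'q-D_K^2q$ is constant, it contributes the drift
\[
\frac{KD_K^2}{n_1d}\sum_{i\in V_1}v_i\sin(z_0-\theta^i)=\frac{KD_K^2}d\big(r\sin(z_0-\Psi_1)+o(1)\big)=\frac{KD_K^2}d\Big(\frac{\jmath}{1-\alpha}+o(1)\Big).
\]
The computation for $V_2$ is the same. With $\mathcal J_t=KD_K^2d^{-1}\int_0^t\jmath\dd s$, we obtain, in probability and uniformly in $t\le\tau$,
\[
\Psi_1(t)=\frac{\mathcal J_t}{1-\alpha}+o(1),\qquad\Psi_2(t)=\frac2\alpha-\frac{\mathcal J_t}\alpha+o(1).
\]

Since $\jmath\ge c$, for $\Lambda$ large the twist at time $\tau$ equals $1/\alpha$ with probability tending to one. Then $\mathcal J_\tau=1-\alpha+o(1)$, and so $\Psi_1(\tau)=1+o(1)$. Thus $\mu^n_0$ is within $O(\alpha)+o(1)$ of $q_0$, and $\mu^n_\tau$ is within $O(\alpha)+o(1)$ of $q_1$, where $\tau\le\Lambda\sqrt n$. Letting $\alpha=\alpha_n\to0$ slowly enough proves the theorem.\qed

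\appendix
\section{Graphs}\label{s:graphs}
\subsection{Proof of Corollary \ref{cor:prune}}
Let $\varepsilon_n=\norm{\bar A}_{\infty\to1}/n$. The factorization form of Grothendieck's inequality \cite{Pis} provides probability vectors $\lambda,\lambda'$ such that, for all real $y,z$,
\[
|y\cdot\bar Az|\le Cn\varepsilon_n\Big(\sum_i\lambda_iy_i^2\Big)^{1/2}\Big(\sum_j\lambda_j'z_j^2\Big)^{1/2}.
\]
Delete the at most $2n\sqrt{\varepsilon_n}$ vertices at which $\lambda_i$ or $\lambda_i'$ exceeds $1/(n\sqrt{\varepsilon_n})$. The remaining submatrix of $\bar A$ has spectral norm at most $C\sqrt{\varepsilon_n}$. Delete also the $o(n)$ vertices whose row or column sum in $A$ exceeds $2$. Replacing $n$ by the new number of vertices in the normalization preserves \eqref{S}.\qed

\subsection{Directed Erd\H{o}s--R\'enyi graphs}
We use a theorem of Le, Levina and Vershynin \cite[Theorem 2.1]{LLV}. Consider a random graph on $n$ vertices with independent edges of probabilities $p_{ij}$, and let $d=n\max p_{ij}$. With probability at least $1-1/n$, the following holds. If one reduces in any way the weights of the edges meeting a set of at most $10n/d$ vertices, and the resulting matrix $\xi'$ has maximal degree $d'$, then
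\begin{equation}\label{eq:LLV}
\norm{\xi'-\mathbb E\xi}_{2\to2}\le C(\sqrt d+\sqrt{d'}).
\end{equation}
The theorem applies to a directed graph by viewing it as a bipartite graph on $2n$ vertices. Below, $d=np_n\to\infty$, and ``with high probability'' means with probability tending to one.

\begin{lemma}\label{lem:dirER}
Directed Erd\H{o}s--R\'enyi graphs satisfy \eqref{W} with high probability.
\end{lemma}
\begin{proof}
Let $\deg i$ be the sum of the in-degree and out-degree of $i$. Put $\lambda_i=\min(1,4d/\deg i)$ and $A'=(\lambda_i\lambda_ja_{ij})$. By Chernoff's bound and \eqref{eq:LLV}, with high probability $A'$ is within $C/\sqrt d$ in spectral norm of the matrix with all entries $1/n$.

Let $\Gamma_i=\gamma_i\lambda_i^{-2}\le\exp(C(1+\deg i/d))$. Write $i\to j$ when $\xi_{ji}=1$, and give this edge the weight $d^{-1/2}\Gamma_i\Gamma_j$. The weight of a path or cycle is the product of the weights of its edges. Given that a path or cycle with $\ell$ edges is present, the sum of its degrees is stochastically at most $2\ell+2\,\mathrm{Bin}(2(\ell+1)n,p_n)$. So the eighth power of its weight, even multiplied by $\gamma_j^2$ for one of its vertices $j$, has conditional mean at most $(Cd^{-4})^\ell$.

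The expected number of cycles of length $\ell$, or of paths of length $\ell$ ending at a given vertex, is at most $d^\ell$. Hence with high probability no cycle has weight larger than $1$.

Let $w_j$ be the largest weight of a self-avoiding path ending at $j$, where the empty path has weight $1$. Erasing a cycle does not decrease the weight of a walk. Therefore
\begin{equation}\label{eq:wedge}
w_j\ge d^{-1/2}\Gamma_i\Gamma_jw_i\qquad\text{whenever }i\to j .
\end{equation}
Let $\mathcal B=\{j:w_j>1\text{ or }\deg j>4d\}$. The same first moment bound and Chernoff's bound give $\mathbb E\sum_{j\in\mathcal B}(w_j\gamma_j)^2\le Cnd^{-3}$. So with high probability this sum, and hence $|\mathcal B|$, is at most $n/d^2$. Outside $\mathcal B$ we have $w_j=1$ and $\gamma_j\le C$. This proves the first part of \eqref{W}.

For the second part, we bound the norm of the matrix with entries $(w_i\gamma_i/w_j)^{1/2}(a_{ji}-1/n)$. On $\mathcal B^c\times\mathcal B^c$ we have $A=A'$, so this block has norm $O(d^{-1/2})$. Consider the entries with $i$ or $j$ in $\mathcal B$. The part coming from $1/n$ has Hilbert--Schmidt norm $O(1/d)$. By \eqref{eq:wedge}, the part coming from $a_{ji}$ is nonnegative and at most $d^{1/4}A'_{ji}$. Its norm is thus at most $Cd^{1/4}(d^{-1/2}+\sqrt{|\mathcal B|/n})$, which tends to zero.
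\end{proof}

\subsection{Undirected Erd\H{o}s--R\'enyi graphs}
Let $B(V,\varrho)$ be the set of vertices within graph distance $\varrho$ of $V$. Call the ball $B(z,\varrho)$, with $\varrho\ge1$, \emph{heavy} if it has more than $d^{3\varrho/2}$ vertices. Let $\Sigma$ be the union of the heavy balls, and let $\cF$ be the graph formed by the edges meeting $\Sigma$. This is a variant of the decomposition in \cite{LMRW}, adapted to diverging degrees.

\begin{lemma}\label{lem:undER}
With high probability, $\cF$ is a forest, $|\Sigma|=o(n)$, and {\rm(G1)--(G3)} hold.
\end{lemma}
\begin{proof}
If a vertex of $\Sigma^c$ is at $\cF$-distance $\ell\ge1$ from $z$, then $B(z,\ell)$ is not heavy. This gives (G3). Vertices of $\Sigma^c$ have degree less than $d^{3/2}$, and with high probability at most $10n/d$ vertices have degree at least $d^{3/2}$. Removing the edges at those vertices and applying \eqref{eq:LLV} gives (G2). Every vertex of $\Sigma$ has a neighbor in $\cF$, so $|\Sigma|=o(n)$ will follow from (G1).

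For a fixed set $V$, let $N_\varrho=|B(V,\varrho)|$. These numbers do not depend on the edges inside $V$. Given the first $\varrho$ steps of the exploration, $N_{\varrho+1}-N_\varrho$ is dominated by $\mathrm{Bin}(nN_\varrho,p_n)$. So $\mathbb Ee^{sN_{\varrho+1}}\le\mathbb Ee^{3dsN_\varrho}$ for $0\le s\le1$. Consequently,
\begin{equation}\label{eq:ball}
\mathbb E\exp\big(N_\varrho/(3d)^\varrho\big)\le e^{|V|},\qquad\mathbb E\exp(64KN_1/d)\le e^{C|V|}.
\end{equation}

Let $\gamma$ be a geodesic of $\cF$, or a shortest cycle of $\cF$, with $\ell\ge1$ edges. In both cases, distances along $\gamma$ are $\cF$-distances. At least $\ell/2$ vertices of $\gamma$ lie in $\Sigma$. So for some $\varrho\ge1$, at least $2^{-\varrho-1}\ell$ of them lie in heavy balls of radius $\varrho$. Among these we can select
\[
k=\Big\lceil\frac{2^{-\varrho-1}\ell}{8\varrho+1}\Big\rceil
\]
vertices at mutual distances larger than $4\varrho$. The corresponding heavy balls are disjoint, because all edges inside a heavy ball belong to $\cF$.

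Join the center of each ball to $\gamma$ by a path of length at most $\varrho$ inside that ball, stopped when it first meets $\gamma$. We obtain a subgraph $\cH$, consisting of $\gamma$ and $k$ disjoint pendant paths, such that
\begin{equation}\label{eq:heavy}
|B(V(\cH),\varrho)|>kd^{3\varrho/2}.
\end{equation}

Put $s=4^\varrho k$. Then $s\ge c(\ell+\varrho)$, and $\cH$ has at most $Cs$ vertices. Given $\ell$ and $\varrho$, there are at most $e^{Cs}$ possible shapes for $\cH$. The expected number of copies of each shape is at most $d^{Cs}$ if $\gamma$ is a cycle, and at most $nd^{Cs}$ if it is a path. Given that a copy is present, \eqref{eq:ball} bounds the probability of \eqref{eq:heavy} by
\[
\exp\big(Cs-k(\sqrt d/3)^\varrho\big)\le\exp\big(Cs-s\sqrt d/12\big).
\]
Summing over $\ell$ and $\varrho$, we see that $\cF$ contains a cycle with probability $o(1)$.

If $\cF$ is a forest, every path $\gamma$ of $\cF$ is a geodesic, and $\sum_{j\in\gamma}d_j\le2|B(V(\cH),1)|$. By the same count, the Cauchy--Schwarz inequality and \eqref{eq:ball},
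\[
\mathbb E\Big[\mathbf 1_{\{\cF\text{ is a forest}\}}\sum_{i:\,d_i>0}w_i^4\Big]\le n\sum_{\ell,\varrho\ge1}\exp\big(Cs\log d-s\sqrt d/24\big)=o(n).
\]
Markov's inequality gives (G1).
\end{proof}

\end{document}
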